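\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp doubling inequalities]{Sharp doubling inequalities for nonnegative positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral of a nonnegative positive definite function over the dilate $RV$ of a symmetric convex body $V\subset\R^d$ is at most $(2R+1)^d$ times its integral over $V$. This constant is optimal exactly when $V$ is a parallelotope and $R\geq2$ is an integer. For the Euclidean ball and any fixed $R>1$ the best constant is $(R\sqrt{2e/\pi})^{d+o(d)}$. We also identify, for every $V$, the leading term of the best constant as $R\to\infty$.
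\end{abstract}
\maketitle

\section{Introduction}

The majorant inequality of Wirsing and Montgomery, see Chapter 7 in \cite{M}, states that
\begin{equation}\label{eq:WM}
\int_{-1}^1\Big|\sum_j a_je^{2\pi i\xi_jx}\Big|^2dx\leq 3\int_{-1}^1\Big|\sum_j A_je^{2\pi i\xi_jx}\Big|^2dx
\end{equation}
whenever $\xi_j\in\R$ and $|a_j|\leq A_j$. Logan \cite{L} showed that the constant $3$ is optimal. The inequality holds because the integrand on the right is nonnegative and has a nonnegative Fourier transform, where
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}dx.$$
Such a function must keep a definite part of its mass near the origin, and our aim is to find how large this part is in $\R^d$.

We write $\mathcal P$ for the set of continuous, nonnegative, positive definite functions $f\not\equiv0$ on $\R^d$. A \emph{body} is a compact convex set $V=-V$ with nonempty interior, and $B$ is the closed Euclidean unit ball. For $R\geq1$ let $C(V,R)$ be the best constant in
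\begin{equation}\label{eq:doub}
\int_{RV}f\,dx\leq C(V,R)\int_Vf\,dx,\qquad \forall f\in\mathcal P.
\end{equation}
It does not change if $V$ is replaced by an invertible linear image of $V$.

The problem of finding $C([-1,1],2)$ is due to Konyagin and Shteinikov, see \cite{EGR}. The problem for convex bodies was introduced by Gorbachev and Tikhonov \cite{GT}, and its version on groups is studied in \cite{GR}. The main known facts are the following.
\begin{itemize}
\item For $d=1$ the estimates of \cite{L} give $C(V,R)\leq2R+1$. Efimov, Ga\'al and R\'ev\'esz \cite{EGR} found the right limits of $C(V,R)$ at the integers.
\item For $d\geq2$ a covering argument in \cite{GT} gives $C(V,R)\lesssim(2R+2)^d\,d\log d$.
\item Constant functions give $C(V,R)\geq R^d$, and lattice packings give further lower bounds, see \cite{GT}.
\end{itemize}
In the doubling case $R=2$ the general bounds thus leave the whole range between $2^d$ and $6^d$. We address three questions.

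\medskip
Question A: How large can $C(V,R)$ be in a given dimension, and which bodies are extremal?

\medskip
Question B: What is the exponential growth rate of $C(B,R)$ as $d\to\infty$?

\medskip
Question C: Does $R^{-d}C(V,R)$ converge as $R\to\infty$, and to which limit?

\medskip
Our first theorem settles Question A for all integers $R\geq2$, in every dimension.

\begin{thm}\label{thm:sharp}
Let $d\geq1$, $R\geq1$ and let $V\subset\R^d$ be a body. Then
\begin{equation}\label{eq:sharp}
\frac12\Big(\frac e2\Big)^{d/2}(R^d-1)\leq C(V,R)\leq(2R+1)^d.
\end{equation}
Moreover $C(V,R)=(2R+1)^d$ if and only if $V$ is a parallelotope and $R\geq2$ is an integer.
\end{thm}

\begin{rem}
In particular the best doubling constant valid for all bodies is $5^d$, and $C([-1,1],2)=5$. The lower bound shows that, for fixed $R>1$, the constant of every body exceeds the volume ratio $R^d$ by a factor exponential in $d$.
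\end{rem}

For the ball neither side of \eqref{eq:sharp} has the right order. The answer to Question B is the following.

\begin{thm}\label{thm:ball}
For every $R>1$,
$$\lim_{d\to\infty}C(B,R)^{1/d}=R\sqrt{\frac{2e}{\pi}}.$$
\end{thm}

\begin{rem}
Hence $C(B,2)=(2.63\ldots)^{d+o(d)}$. If integrals are replaced by averages, the best constant is $(2e/\pi)^{d/2+o(d)}$ for each fixed $R>1$, however close to $1$. We do not determine the subexponential factor.
\end{rem}

To answer Question C we recall the Delsarte constant
$$\mathcal D(V)=\sup\int_{\R^d}h\,dx,$$
where the supremum runs over all real, continuous, integrable, positive definite $h$ with $h(0)=1$ and $h\leq0$ outside $V$.

\begin{thm}\label{thm:limit}
Let $d\geq1$ and let $V\subset\R^d$ be a body. Then
$$\lim_{R\to\infty}\frac{C(V,R)}{R^d}=\frac{|V|}{\mathcal D(V)}.$$
\end{thm}

\begin{rem}
For $V=B$ the limit is $2^d$ times the Cohn--Elkies bound \cite{CE} for the density of sphere packings.
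\end{rem}

Let us describe the proofs. The usual way to obtain \eqref{eq:doub} is to dominate $\one_{RV}$ by a sum of translates of $\one_{V/2}\star\one_{V/2}$. This is efficient for parallelotopes, but for other bodies it requires a covering and loses an exponential factor. We avoid coverings by estimating the $L^2$ norm of $(f\one_{RV})\star\one_{V/2}$ from both sides. The lower estimate uses only the size of the support. The upper estimate uses first $f\geq0$ and then $\widehat f\geq0$. The result is an analytic counterpart of Hadwiger's bound $3^d-1$ for translative kissing numbers \cite{H}, whose case of equality is due to Groemer \cite{G}. In our setting equality produces a weak tiling, in the sense of Lev and Matolcsi \cite{LM}, of a dilate of $V$ by translates of $V$, and we show that this forces $V$ to be a parallelotope. The nearly extremal functions are close to a Dirac comb, as in \cite{EGR}. The difficulty, present also in the sharpness of \eqref{eq:WM}, is that some atoms of the comb lie on the boundaries of $V$ and $RV$.

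The lower bounds in Theorems \ref{thm:sharp} and \ref{thm:ball} come from $L^1$ uncertainty principles through the Hahn--Banach theorem. For a general body we use Beckner's entropy inequality \cite{B}. Sharp Fourier inequalities were used in a similar way by Edwin \cite{E} for the Cohn--Elkies bound.

The closest result to Theorem \ref{thm:ball} is the theorem of OpenAI \cite{O} that the Cohn--Elkies bound equals $(e/2\pi)^{d/2+o(d)}$; see also \cite{VGT} for the dual problem. By Theorem \ref{thm:limit} that result corresponds to $R=\infty$, where only the mean value of $f$ matters. At a fixed radius we need more: a positive definite function with a quantitative negative tail, and examples whose density is already large just outside the ball. We build both from two lemmas on the Mellin transform. The ideas behind these lemmas, including the constant $2/\pi$, belong to \cite{O}. Since we need them in a different form, we prove them in the Appendix.

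The proof of Theorem \ref{thm:limit} is a separation argument on large tori, in the spirit of the duality theorems in \cite{CLS,GR}.

Finally, the upper bound in Theorem \ref{thm:sharp} will be proved in a majorant form, Theorem \ref{thm:maj} below. Applying it with $U=V$ to squares of exponential sums, we extend \eqref{eq:WM} to all bodies.

\begin{cor}
Let $V\subset\R^d$ be a body, $\xi_1,\dots,\xi_N\in\R^d$ and $|a_j|\leq A_j$. Then
$$\int_V\Big|\sum_ja_je^{2\pi i\xi_j\cdot x}\Big|^2dx\leq3^d\int_V\Big|\sum_jA_je^{2\pi i\xi_j\cdot x}\Big|^2dx.$$
\end{cor}

\section{Upper and lower estimates for general bodies.}

We begin with the majorant inequality.

\begin{thm}\label{thm:maj}
Let $f=\widehat\sigma$ and $g=\widehat\tau$ be nonnegative functions, where $\sigma$ is a finite positive measure and $\tau$ is a complex measure with $|\tau|\leq\sigma$. Then, for every body $V$ and every compact set $U$,
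$$\int_Ug\,dx\leq\frac{|2U+V|}{|V|}\int_Vf\,dx.$$
\end{thm}

\begin{proof}
Let $H=V/2$ and $k=\one_H\star\one_H$. Then $0\leq k\leq|H|\one_V$ and $\widehat k\geq0$. Put $w=g\one_U$ and $m=\int w$, and assume $m>0$. Since $g$ and $k$ are nonnegative, for every $x$ we have
$$w\star k(x)\leq g\star k(x)=\int\widehat k(\xi)e^{-2\pi ix\cdot\xi}d\tau(\xi)\leq\int\widehat k\,d\sigma=\int fk\,dx.$$
The function $w\star\one_H$ is supported in $U+H$ and has integral $m|H|$. By the Cauchy--Schwarz inequality and the symmetry of $H$,
\begin{equation}\label{eq:chain}
\frac{m^2|H|^2}{|U+H|}\leq\|w\star\one_H\|_{L^2}^2=\int w\,(w\star k)\leq m\int fk\leq m|H|\int_Vf.
\end{equation}
The claim follows because $|U+H|/|H|=|2U+V|/|V|$.
\end{proof}

For the lower bounds it is convenient to test \eqref{eq:doub} on measures. Throughout the paper $\beta\in\mathcal P\cap C_0^\infty(\R^d)$ is a fixed function of integral one, and $\beta_\eta(x)=\eta^{-d}\beta(x/\eta)$.

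\begin{lem}\label{lem:meas}
Let $F$ be a nonnegative measure with $\sup_xF(x+B)<\infty$ and $\widehat F\geq0$ in the sense of distributions. Then
$$F(\operatorname{int}RV)\leq C(V,R)\,F(V).$$
\end{lem}

\begin{proof}
The function $F\star\beta_\eta$ is bounded, continuous and nonnegative, and its Fourier transform is nonnegative. Hence it satisfies \eqref{eq:doub}. We let $\eta\to0$, using that $\operatorname{int}RV$ is open and $V$ is compact.
\end{proof}

The next lemma turns an uncertainty principle into a lower bound.

\begin{lem}\label{lem:HB}
Let $V$ be a body and $K>0$. Assume that
\begin{equation}\label{eq:unc}
\int_V|g|\,dx\leq\frac14\|g\|_{L^1}+K\|\widehat g\|_{L^1}
\end{equation}
for all real even $g\in\mathcal S(\R^d)$. Then
$$C(V,R)\geq\frac{|V|}{2K}(R^d-1).$$
If $V$ is a ball, it is enough to assume \eqref{eq:unc} for radial $g$.
\end{lem}

\begin{proof}
From \eqref{eq:unc} we get
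\begin{equation}\label{eq:unc2}
\Big|\int_Vg\,dx\Big|\leq\frac13\int_{V^c}|g|\,dx+\frac{4K}3\|\widehat g\|_{L^1}.
\end{equation}
If $V$ is a ball, \eqref{eq:unc2} passes from radial functions to all functions by averaging over the orthogonal group.

We apply the Hahn--Banach theorem to the functional $(g|_{V^c},\widehat g)\mapsto\int_Vg$, defined on a subspace of $L^1(V^c)\times L^1(\R^d)$. It gives real functions $a,b$ with $a=0$ on $V$, $|a|\leq1/3$, $|b|\leq4K/3$ and
$$\int_Vg=\int ag+\int b\,\widehat g$$
for all real even $g\in\mathcal S(\R^d)$. Replacing $a$ and $b$ by their even parts, we obtain $\widehat b=\one_V-a$ in the sense of distributions. Let
$$F=\frac{4K}3\delta_0+(1-\one_V+a)\,dx.$$
The density $1-\one_V+a$ vanishes on $V$ and lies between $2/3$ and $4/3$ outside $V$. Moreover
$$\widehat F=\delta_0+\Big(\frac{4K}3-b\Big)d\xi\geq0.$$
Since $F(V)=4K/3$ and $F(\operatorname{int}RV)\geq\frac23(R^d-1)|V|$, we conclude by Lemma \ref{lem:meas}.
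\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\emph{The two inequalities.} The upper bound follows from Bochner's theorem and Theorem \ref{thm:maj} with $g=f$ and $U=RV$.

For the lower bound we use Beckner's inequality \cite{B}: if $g\in\mathcal S(\R^d)$ and $\|g\|_{L^2}=1$, then
$$-\int|g|^2\log|g|^2-\int|\widehat g|^2\log|\widehat g|^2\geq d\log\frac e2.$$
By Jensen's inequality $\log\|g\|_{L^1}\geq-\int|g|^2\log|g|$, and likewise for $\widehat g$. Therefore every $g\in\mathcal S(\R^d)$ satisfies
$$\|g\|_{L^2}^2\leq(2/e)^{d/2}\|g\|_{L^1}\|\widehat g\|_{L^1},$$
and so
$$\int_V|g|\leq|V|^{1/2}\|g\|_{L^2}\leq\frac14\|g\|_{L^1}+|V|(2/e)^{d/2}\|\widehat g\|_{L^1}.$$
Lemma \ref{lem:HB} gives the left inequality in \eqref{eq:sharp}.

\medskip
\emph{Equality for parallelotopes.} Let $R\geq2$ be an integer. By linear invariance we may take $V=[-1,1]^d$, and by taking tensor products we may assume $d=1$. For $L>0$ consider the probability measure
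$$d\gamma(x)=\frac{dx}{Lx},\qquad e^{-L}<x<1.$$
Although $\gamma$ is carried by the positive half line, its Fourier transform is almost nonnegative. Indeed, let $p(\xi)=\gamma(\{x:2\pi|\xi|x<1\})\in[0,1]$. Since
$$\int_0^1\frac{|e^{it}-1|}t\,dt\leq1,\qquad\Big|\int_{t_1}^{t_2}\frac{e^{it}}t\,dt\Big|\leq2\quad(1\leq t_1\leq t_2),$$
we have $|\widehat\gamma-p|\leq3/L$ on $\R$.

Let $\gamma_1$ be the image of $\gamma$ under $x\mapsto1+x$. For $j\geq2$ let $\gamma_j$ be the image of $\gamma$ under $x\mapsto j-x$. For $j\geq1$ let $\gamma_{-j}$ be the reflection of $\gamma_j$. For all $j\neq0$ we then have
$$|\widehat{\gamma_j}(\xi)-p(\xi)e^{-2\pi ij\xi}|\leq3/L.$$
Given an integer $N>R$, define
$$F=\Big(1+\frac{3N}L\Big)\delta_0+\sum_{0<|j|<N}\Big(1-\frac{|j|}N\Big)\gamma_j.$$
This measure is even, and the coefficients in the sum add up to $N-1$. By the positivity of the Fej\'er kernel,
$$\widehat F(\xi)\geq1-p(\xi)+p(\xi)\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{-2\pi ij\xi}\geq0.$$
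None of the measures $\gamma_j$ charges $[-1,1]$, while those with $0<|j|\leq R$ are carried by $(-R,R)$. Lemma \ref{lem:meas} yields
$$1+2\sum_{j=1}^R\Big(1-\frac jN\Big)\leq C([-1,1],R)\Big(1+\frac{3N}L\Big).$$
Letting first $L\to\infty$ and then $N\to\infty$, we find $C([-1,1],R)\geq2R+1$.

\medskip
\emph{Necessity.} Put $\kappa=2R+1$ and assume $C(V,R)=\kappa^d$. Then $R>1$, because $C(V,1)=1$. We keep the notation $H=V/2$, $k=\one_H\star\one_H$, so that $RV=(\kappa-1)H$. Choose $f_j\in\mathcal P$ with
$$\int_Vf_j=1,\qquad\int_{RV}f_j\to\kappa^d.$$
Along a subsequence $f_j\one_{RV}\,dx$ converges weakly to a measure $W\geq0$ on $RV$ of mass $\kappa^d$.

By \eqref{eq:chain} we have $\liminf\int f_jk\geq|H|$, that is $\int_Vf_j\,(|H|-k)\to0$. The function $|H|-k$ is continuous, and it is positive away from the origin. Hence $f_j\one_V\,dx$ converges weakly to $\delta_0$, and
\begin{equation}\label{eq:atom}
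W(\{0\})\geq1.
\end{equation}
Again by \eqref{eq:chain} and the continuity of $k$,
$$\|W\star\one_H\|_{L^2}^2=\iint k(x-y)\,dW(x)\,dW(y)\leq\kappa^d|H|=|\kappa H|.$$
On the other hand $W\star\one_H$ is supported in $\kappa H$ and has integral $|\kappa H|$. It follows that
\begin{equation}\label{eq:tiling}
W\star\one_H=\one_{\kappa H}\quad\text{almost everywhere.}
\end{equation}

Fix a unit vector $\nu$, and set
$$h_\nu=\max_{x\in H}x\cdot\nu,\qquad c(t)=|\{x\in H:x\cdot\nu>h_\nu-t\}|.$$
The function $s(y)=(\kappa-1)h_\nu-y\cdot\nu$ is nonnegative on the support of $W$. Integrating \eqref{eq:tiling} over $\{x\cdot\nu>\kappa h_\nu-t\}$, we get
$$\kappa^dc(t/\kappa)=\int c(t-s(y))\,dW(y).$$
Thus $m_\nu=W(\{s=0\})$ satisfies, for $t>0$,
\begin{equation}\label{eq:caps}
m_\nu\leq\frac{\kappa^dc(t/\kappa)}{c(t)}\leq W(\{s<t\}).
\end{equation}
In particular the middle term tends to $m_\nu$ as $t\to0$.

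A homothety of ratio $1/\kappa$, centered at a point of $H$ where $x\cdot\nu=h_\nu$, maps the cap of depth $t$ into the cap of depth $t/\kappa$. Hence $\kappa^dc(t/\kappa)\geq c(t)$, and $m_\nu\geq1$. So $W$ has an atom of mass at least one at $(\kappa-1)v$ for each exposed point $v$ of $H$, and there are only finitely many such points. By Straszewicz's theorem, see \cite{S}, $H$ is the closed convex hull of its exposed points. Therefore $H$ is a polytope.

Now let $\nu$ be the outer normal of a facet, and let $A_\nu$ be the area of this facet. Then $c(t)/t\to A_\nu$ as $t\to0$, so $m_\nu=\kappa^{d-1}$. The left inequality in \eqref{eq:caps} becomes $c(t)\leq\kappa\,c(t/\kappa)$. Iterating it we obtain $c(t)\leq A_\nu t$, and the choice $t=2h_\nu$ gives $|H|\leq2h_\nu A_\nu$. If $H$ has $n$ facets, summation over the facets yields
$$d\,|H|=\sum_\nu h_\nu A_\nu\geq\frac n2|H|.$$
So $H$ is a bounded intersection of at most $d$ symmetric slabs, that is, a parallelotope.

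It remains to show that $R$ is an integer. We may assume $H=[-\frac12,\frac12]^d$. Let $\omega$ be the first marginal of $\kappa^{1-d}W$. By \eqref{eq:tiling},
$$\widehat\omega(\xi)\sin(\pi\xi)=\sin(\pi\kappa\xi).$$
Taking $\xi=1$ we see that $\kappa$ is an integer, and then $\omega=\sum_{j=0}^{\kappa-1}\delta_{j-R}$. By \eqref{eq:atom} this measure has an atom at $0$, so $R$ is an integer. \qed

\section{Proof of Theorem \ref{thm:ball}}

We identify radial functions with their profiles. By Stirling's formula, if $\theta>0$ is fixed and $\pi r^2=\theta d/2$, then
\begin{equation}\label{eq:vol}
|rB|=\frac{(\theta d/2)^{d/2}}{\Gamma(d/2+1)}\leq(e\theta)^{d/2},\qquad\lim_{d\to\infty}|rB|^{1/d}=\sqrt{e\theta}.
\end{equation}
The following two lemmas, adapted from \cite{O}, are proved in the Appendix.

\begin{lem}\label{lem:conc}
Let $0<\theta<2/\pi$. If $d$ is large enough, then every radial $g\in\mathcal S(\R^d)$ satisfies
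$$\int_{\pi|x|^2\leq\theta d/2}|g|\,dx\leq\frac14\big(\|g\|_{L^1}+\|\widehat g\|_{L^1}\big).$$
\end{lem}

\begin{lem}\label{lem:phi}
Let $\theta>2/\pi$. There is $c>0$ such that, for $d$ large enough, one can find $r_0>0$ with $\pi r_0^2\leq\theta d/2$ and a real radial $\phi\in\mathcal S(\R^d)$ with
$$\widehat\phi=\phi,\qquad\int\phi\,dx=1,\qquad\phi\geq0\ \text{ on }r_0B,$$
and
\begin{equation}\label{eq:tail}
|B|\,r^d\big(|\phi(r)|+r|\phi'(r)|\big)\leq e^{-cd}(r_0/r)^4\qquad\text{for }r\geq r_0.
\end{equation}
\end{lem}

For $\theta<2/\pi$ we apply Lemma \ref{lem:HB}, with $K=1/4$, to the ball in Lemma \ref{lem:conc}. By \eqref{eq:vol} and scale invariance,
$$\liminf_{d\to\infty}C(B,R)^{1/d}\geq R\sqrt{e\theta}.$$
Letting $\theta\to2/\pi$ we obtain the lower bound.

For the upper bound fix $\theta\in(2/\pi,1)$ and take $\phi$ and $r_0$ from Lemma \ref{lem:phi}. All the estimates below hold for $d$ large. We define
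$$h_0(x)=\int_0^1(-\Delta\phi)(tx)\,t^{d+1}dt,\qquad h(x)=\int_1^\infty h_0(sx)\,\frac{ds}{s^2}.$$
Both functions are continuous and integrable. The first average creates a slowly decaying negative tail, and the second one removes the sign changes of the Fourier transform.

We first prove that $\widehat h\geq0$. From \eqref{eq:tail},
\begin{equation}\label{eq:mom}
\int_{|x|>r_0}|x|^j|\phi|\,dx\leq d\,e^{-cd}r_0^j,\qquad0\leq j\leq3.
\end{equation}
Hence $\int_{r_0B}\phi=1+o(1)$ and $\|\phi\|_{L^\infty}\leq\|\phi\|_{L^1}\leq2$. By \eqref{eq:vol} the ball of radius $r_0/2$ has volume at most $(e/4)^{d/2}=o(1)$. Therefore the integral of $\phi$ over $\{r_0/2\leq|x|\leq r_0\}$ is at least $1/2$, and $\int_{r_0B}|x|^3\phi\geq r_0^3/16$. Together with \eqref{eq:mom} and the sign of $\phi$ on $r_0B$, this gives
$$J(r):=\int_0^r\phi(\rho)\rho^{d+2}d\rho\geq0\qquad\text{for every }r>0.$$
Let $q(\xi)=4\pi^2|\xi|^2\phi(\xi)$ be the Fourier transform of $-\Delta\phi$. For $\xi\neq0$,
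$$\widehat h(\xi)=\int_0^1t\int_1^\infty q\Big(\frac\xi{st}\Big)\frac{ds}{s^{d+2}}\,dt
=4\pi^2\int_0^1t\,\Big(\frac t{|\xi|}\Big)^{d+1}J\Big(\frac{|\xi|}t\Big)dt\geq0.$$
So $h$ is positive definite. Using \eqref{eq:mom} again, we deduce
\begin{equation}\label{eq:h0}
h\leq h(0)=\frac{4\pi^2}{d+2}\int|\xi|^2\phi\,d\xi\leq\frac{8\pi^2r_0^2}{d+2}\leq4\pi.
\end{equation}

Next we estimate the tail. Two integrations by parts give
$$h_0(r)=\frac{2\phi(r)-r\phi'(r)}{r^2}-\frac2{|B|\,r^{d+2}}\int_{rB}\phi\,dx.$$
By \eqref{eq:tail} and \eqref{eq:mom} we have $|B|r^{d+2}h_0(r)\leq-1$ for $r\geq r_0$, and consequently
\begin{equation}\label{eq:hneg}
h(r)\leq-\frac1{(d+3)|B|\,r^{d+2}},\qquad r\geq r_0.
\end{equation}

Let $f\in\mathcal P$. Since $\widehat h\geq0$, Bochner's theorem gives $\int fh\geq0$. By \eqref{eq:h0} and \eqref{eq:hneg},
$$\frac1{(d+3)|B|(Rr_0)^{d+2}}\int_{r_0<|x|\leq Rr_0}f\,dx\leq4\pi\int_{r_0B}f\,dx.$$
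Thus
$$C(B,R)\leq1+4\pi(d+3)\,r_0^2\,R^{d+2}\,|r_0B|.$$
Since $r_0^2\leq d$ and $|r_0B|\leq(e\theta)^{d/2}$, we get $\limsup C(B,R)^{1/d}\leq R\sqrt{e\theta}$. We conclude by letting $\theta\to2/\pi$. \qed

\section{Proof of Theorem \ref{thm:limit}}

Fix $\varepsilon\in(0,1)$. Let $h$ be admissible for $\mathcal D(V)$, with $\widehat h(0)>0$. Choose $g\in\mathcal S(\R^d)$ such that $g\geq\one_V$, $\int g\leq(1+\varepsilon)|V|$ and $\widehat g$ has compact support. Such a function is obtained by convolving $(1+\eta)\one_{(1+\eta)V}$, for small $\eta$, with a nonnegative band-limited approximation of the identity. Put $g_R(x)=g(x/R)$. For $R$ large we have $\widehat h\geq(1-\varepsilon)\widehat h(0)$ on the support of $\widehat{g_R}$, so that
$$|\widehat{g_R}|\leq M\,\widehat h\quad\text{on }\R^d,\qquad M=\frac{(1+\varepsilon)R^d|V|}{(1-\varepsilon)\widehat h(0)}.$$
For $f\in\mathcal P$ it follows that
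$$\int_{RV}f\leq\int fg_R\leq M\int fh\leq M\int_Vf.$$
This proves $\limsup_{R\to\infty}R^{-d}C(V,R)\leq|V|/\mathcal D(V)$.

For the opposite inequality set
$$\rho=\liminf_{R\to\infty}\frac{C(V,R)}{R^d|V|}\in(0,\infty).$$
Let $\chi$ be even and continuous, with $\one_V\leq\chi\leq\one_{(1+\varepsilon)V}$. For $L$ large we regard $\chi$ as a function on the torus $\mathbb T_L=\R^d/L\mathbb Z^d$. In the space of real even continuous functions on $\mathbb T_L$ consider the convex cone $\mathcal K$ of all sums $p+q$, where $p$ is a cosine polynomial with nonnegative coefficients and $q\geq0$.

We claim that $\rho\chi-L^{-d}$ lies in the closure of $\mathcal K$. Let $F$ be a real even measure on $\mathbb T_L$ which is nonnegative on $\mathcal K$. Then $F$ and its Fourier coefficients are nonnegative. Applying Lemma \ref{lem:meas} to the periodic extension of $F$ and letting $R\to\infty$, we find
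$$L^{-d}F(\mathbb T_L)\leq\rho F(V)\leq\rho\int\chi\,dF.$$
The claim follows from the Hahn--Banach theorem.

Hence there is a polynomial $p$ as above with $p\leq\rho\chi-(1-\varepsilon)L^{-d}$. The periodic function $h_L=p+(1-\varepsilon)L^{-d}$ is positive definite, and on the cube $Q_L=[-L/2,L/2]^d$ it satisfies
$$h_L\leq\rho\chi,\qquad\int_{Q_L}h_L\geq1-\varepsilon.$$
In particular $|h_L|\leq h_L(0)\leq\rho$. Let $h_\infty$ be a weak-$*$ limit in $L^\infty(\R^d)$ along a sequence $L\to\infty$. Then $\widehat{h_\infty}\geq0$ and $h_\infty\leq\rho\chi$. If $(1+\varepsilon)V\subset TB\subset Q_L$, then $h_L\leq0$ on $Q_L\setminus TB$, and so $\int_{TB}h_L\geq1-\varepsilon$. Letting $L\to\infty$ and then $T\to\infty$, we see that $h_\infty$ is integrable and $\int h_\infty\geq1-\varepsilon$.

For small $\eta$ the function $h_\infty\star\beta_\eta$ is continuous, integrable, positive definite, bounded above by $\rho$ and nonpositive outside $(1+2\varepsilon)V$. Dividing it by its value at the origin, we obtain
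$$(1+2\varepsilon)^d\,\mathcal D(V)=\mathcal D((1+2\varepsilon)V)\geq\frac{1-\varepsilon}\rho.$$
As $\varepsilon\to0$ this gives $\rho\geq1/\mathcal D(V)$. \qed

\section{Appendix.}

We prove Lemmas \ref{lem:conc} and \ref{lem:phi}. The estimate of the Mellin transform in a strip and the deformation of the Gaussian used below follow the method of \cite{O}. Unlike there, we need no information on the sign of the deformed Gaussian at large radii.

Let $\lambda=d/2$. For a radial Schwartz function $g(x)=G(\pi|x|^2)$ we have
$$\|g\|_{L^1}=\frac1{\Gamma(\lambda)}\int_0^\infty|G(y)|y^{\lambda-1}dy,$$
and we set
$$Z_g(\zeta)=\frac1{\Gamma(\zeta)}\int_0^\infty G(y)y^{\zeta-1}dy,\qquad\re\zeta>0.$$
For $0<\re\zeta<\lambda$ the Fourier transform of the Riesz kernel $(\pi|x|^2)^{\zeta-\lambda}/\Gamma(\zeta)$ is $(\pi|\xi|^2)^{-\zeta}/\Gamma(\lambda-\zeta)$. Hence $Z_g$ extends to an entire function, and
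\begin{equation}\label{eq:fe}
Z_{\widehat g}(\zeta)=Z_g(\lambda-\zeta).
\end{equation}

For $s>0$ the product formula for the Gamma function gives
\begin{equation}\label{eq:prod}
\frac{|\Gamma(s+it)|}{\Gamma(s)}=\prod_{j\geq0}\Big(1+\frac{t^2}{(s+j)^2}\Big)^{-1/2}\leq\Big(1+\frac{t^2}{4s^2}\Big)^{-s/2}.
\end{equation}
In particular this quotient increases with $s$. Since $\frac12\log(1+t^2/b^2)=\int_0^\infty e^{-bv}(1-\cos tv)\frac{dv}v$, for $s=u\lambda$ we also have
\begin{equation}\label{eq:levy}
\log\frac{\Gamma(s)}{|\Gamma(s+it)|}=\lambda\int_0^\infty\Big(1-\cos\frac{at}\lambda\Big)\frac{e^{-ua}}{a\,\lambda(1-e^{-a/\lambda})}\,da.
\end{equation}

To a weight $w\geq0$ on $(0,\infty)$ we associate the functions
$$\Lambda(u)=\int_0^\infty w(a)\Big(\cosh\frac a2-\cosh\big((u-\tfrac12)a\big)\Big)da,\qquad S(\zeta)=e^{\lambda\Lambda(\zeta/\lambda)}.$$
Then $S(\zeta)=S(\lambda-\zeta)$ and $S(0)=S(\lambda)=1$. For real $s=u\lambda$,
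\begin{equation}\label{eq:S}
\log\frac{|S(s+it)|}{S(s)}=\lambda\int_0^\infty\Big(1-\cos\frac{at}\lambda\Big)w(a)\cosh\big((u-\tfrac12)a\big)da\geq0.
\end{equation}
The constant $2/\pi$ comes from Frullani's integral and Wallis' product:
\begin{equation}\label{eq:wallis}
\int_0^\infty e^{-a}\tanh\frac a2\,\frac{da}a=\sum_{j\geq1}(-1)^{j-1}\log\frac{j+1}j=\log\frac\pi2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Assume $\|g\|_{L^1}+\|\widehat g\|_{L^1}=1$, and take
$$w(a)=\frac{e^{-a}}{a\,\lambda(1-e^{-a/\lambda})\cosh(a/2)}.$$
Then $S$ is holomorphic and has no zeros in a neighborhood of the strip $0\leq\re\zeta\leq\lambda$. By \eqref{eq:levy} and \eqref{eq:S},
$$|S(it)|=|S(\lambda+it)|=\frac{\Gamma(\lambda)}{|\Gamma(\lambda+it)|}.$$
By the definition of $Z_g$ and by \eqref{eq:fe}, we thus have $|Z_g|\leq|S|$ on both boundary lines. Inside the strip $1/S$ is bounded, by \eqref{eq:S}. The function $Z_g$ grows at most exponentially there: this follows from Stirling's formula for $\re\zeta\geq\lambda/2$, and from \eqref{eq:fe} on the other half. The Phragm\'en--Lindel\"of principle gives $|Z_g|\leq|S|$ in the whole strip.

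Fix $u\in(0,1)$ and let $d$ be so large that $s=u\lambda\leq\lambda-2$. By \eqref{eq:S} we have $|S(s+it)|\leq S(s)|S(\lambda+it)|$. Using the monotonicity of the quotient in \eqref{eq:prod}, we get
$$\frac{|\Gamma(s+it)S(s+it)|}{\Gamma(s)S(s)}\leq\frac{|\Gamma(\lambda-2+it)|}{\Gamma(\lambda-2)}\,\frac{\Gamma(\lambda)}{|\Gamma(\lambda+it)|}\leq\frac1{1+t^2/\lambda^2}.$$
Mellin inversion on the line $\re\zeta=s$ now gives $|G(y)|\leq\frac\lambda2\Gamma(s)S(s)y^{-s}$, and therefore
\begin{equation}\label{eq:inner}
\int_{\pi|x|^2\leq\theta\lambda}|g|\,dx\leq\frac{\Gamma(s)S(s)}{2(1-u)\Gamma(\lambda)}(\theta\lambda)^{\lambda-s}.
\end{equation}
Let $w_*(a)=e^{-a}/(a^2\cosh(a/2))$, and let $\Lambda_*$ be the function associated with $w_*$. Since $w_*\leq w\leq(1+a/\lambda)w_*$, Stirling's formula shows that the right side of \eqref{eq:inner} is $e^{\lambda\Phi(u)+o(\lambda)}$, where
$$\Phi(u)=u\log u+(1-u)(1+\log\theta)+\Lambda_*(u).$$
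We have $\Phi(1)=0$ and, by \eqref{eq:wallis}, $\Phi'(1)=-\log(\pi\theta/2)>0$. So we can fix $u<1$ with $\Phi(u)<0$. The right side of \eqref{eq:inner}, which does not depend on $g$, then tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
Let $\varepsilon\in(0,1)$, to be fixed below in terms of $\theta$. Put $u_1=1+\varepsilon$, $s_1=u_1\lambda$ and
$$w(a)=(1-\varepsilon)\frac{e^{-u_1a}}{a^2\cosh((u_1-\frac12)a)}\,\one_{(\varepsilon,1/\varepsilon)}(a).$$
Now $\Lambda$ is entire and independent of $d$, and it is bounded on every vertical strip together with each of its derivatives. Define
\begin{equation}\label{eq:G}
G(y)=\frac1{2\pi i}\int_{\re\zeta=s}\Gamma(\zeta)S(\zeta)y^{-\zeta}d\zeta,\qquad s>0.
\end{equation}
The integral is real and does not depend on $s$. Moving the line to the right, and to the left across the poles of $\Gamma$, we see that $G$ is smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. Hence $\phi(x)=G(\pi|x|^2)$ is a Schwartz function with $Z_\phi=S$. By \eqref{eq:fe} we have $\widehat\phi=\phi$, and $\int\phi=S(\lambda)=1$.

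The quantity
$$e^{ua}\cosh\big((u-\tfrac12)a\big)=\tfrac12\big(e^{(2u-1/2)a}+e^{a/2}\big)$$
increases with $u$. Thus $w(a)\cosh((u-\frac12)a)\leq(1-\varepsilon)e^{-ua}/a^2$ for $u\leq u_1$. As $\lambda(1-e^{-a/\lambda})\leq a$, from \eqref{eq:levy} and \eqref{eq:S} we obtain, for $0<s\leq s_1$,
\begin{equation}\label{eq:damp}
\frac{|\Gamma(s+it)|}{\Gamma(s)}\leq\frac{|\Gamma(s+it)S(s+it)|}{\Gamma(s)S(s)}\leq\Big(\frac{|\Gamma(s+it)|}{\Gamma(s)}\Big)^\varepsilon.
\end{equation}
Let $\ell(\zeta)=\log\Gamma(\zeta)+\lambda\Lambda(\zeta/\lambda)$ and $\psi=\Gamma'/\Gamma$. Comparing the terms of order $t^2$ in \eqref{eq:damp}, we find
\begin{equation}\label{eq:conv}
\frac\varepsilon s\leq\varepsilon\psi'(s)\leq\ell''(s)\leq\psi'(s)\leq\frac1s+\frac1{s^2},\qquad0<s\leq s_1.
\end{equation}

We define $r_0$ by $\pi r_0^2=Y:=e^{\ell'(s_1)}$. As $d\to\infty$,
$$\frac Y\lambda\to u_1\exp\Big(-(1-\varepsilon)\int_\varepsilon^{1/\varepsilon}e^{-u_1a}\tanh\big((\tfrac12+\varepsilon)a\big)\frac{da}a\Big).$$
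By \eqref{eq:wallis} this limit tends to $2/\pi$ as $\varepsilon\to0$. We fix $\varepsilon$ so small that it is less than $\theta$. From now on constants may depend on $\varepsilon$.

\medskip
\emph{The tail.} We use \eqref{eq:G} with $s=s_1$. By \eqref{eq:prod} and \eqref{eq:damp}, for $d$ large,
$$|G(y)|+2y|G'(y)|\leq C\lambda^2e^{\ell(s_1)}y^{-s_1}.$$
If $y=\pi r^2$, then $r\phi'(r)=2yG'(y)$ and $|B|r^d=\lambda^{-1}y^\lambda e^{-\ell(\lambda)}$. Moreover, by \eqref{eq:conv} and Taylor's formula,
$$\ell(s_1)-\ell(\lambda)-(s_1-\lambda)\ell'(s_1)\leq-\varepsilon^3\lambda/4.$$
Therefore
$$|B|r^d\big(|\phi(r)|+r|\phi'(r)|\big)\leq C\lambda\,e^{-\varepsilon^3\lambda/4}(r_0/r)^{\varepsilon d},$$
which implies \eqref{eq:tail} for $d$ large.

\medskip
\emph{Positivity.} Suppose that, along a sequence $d\to\infty$, there are points $y=y_d\in(0,Y]$ with $G(y)\leq0$. By \eqref{eq:conv} we can write $\log y=\ell'(s)$ with $s=s_d\in(0,s_1]$. Passing to a subsequence, either $s\to\infty$ or $s$ stays bounded.

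Assume first that $s\to\infty$. By \eqref{eq:conv} we may also assume $s\ell''(s)\to v>0$. Formula \eqref{eq:G} shows that $G(y)$ is a positive multiple of
$$\int_\R\exp\big(\ell(s+i\tau\sqrt s)-\ell(s)-i\tau\sqrt s\,\ell'(s)\big)d\tau.$$
For $1\leq s\leq s_1$ we have $|\ell'''(s+it)|\leq|\psi''(s)|+C\lambda^{-2}\leq Cs^{-2}$, uniformly in $t$. So the integrand converges pointwise to $e^{-v\tau^2/2}$. By \eqref{eq:prod}, \eqref{eq:damp} and Bernoulli's inequality, its modulus is at most
$$\Big(1+\frac{\tau^2}{4s}\Big)^{-\varepsilon s/2}\leq\frac1{1+\varepsilon\tau^2/8}$$
as soon as $\varepsilon s\geq2$. Hence the integral has a positive limit, which is a contradiction.

Assume now that $s$ stays bounded. Then $y=e^{\psi(s)+\Lambda'(s/\lambda)}$ is bounded as well. We move the line in \eqref{eq:G} to $\re\zeta=-1/2$, and do the same in the Mellin representation of the exponential function. The residues at $\zeta=0$ are both equal to one, so
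$$G(y)-\exp\big(-ye^{-\Lambda'(0)}\big)=\frac1{2\pi i}\int_{\re\zeta=-1/2}\Gamma(\zeta)\big(S(\zeta)-e^{\Lambda'(0)\zeta}\big)y^{-\zeta}d\zeta.$$
Since $\Lambda(0)=0$, we have $S(\zeta)\to e^{\Lambda'(0)\zeta}$ pointwise. If $2\varepsilon\lambda\geq1$, then \eqref{eq:S} gives
$$\log\frac{|S(-\frac12+it)|}{S(-\frac12)}\leq(1-\varepsilon)\lambda\int_0^\infty\Big(1-\cos\frac{at}\lambda\Big)\frac{da}{a^2}=(1-\varepsilon)\frac\pi2|t|.$$
On the same line $|\Gamma(\zeta)|\leq Ce^{-\pi|t|/2}$ and $|y^{-\zeta}|=\sqrt y$. By dominated convergence the integral tends to zero. As $y$ is bounded, $G(y)>0$ for $d$ large, which is again a contradiction. Hence $\phi\geq0$ on $r_0B$ for all large $d$.
\end{proof}

\end{document}
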